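\documentclass[11pt]{amsart}
\usepackage{amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\intr}{\operatorname{int}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\sB}{\mathsf B}\newcommand{\sY}{\mathsf Y}
\newcommand{\sZ}{\mathsf Z}\newcommand{\sV}{\mathsf V}
\newcommand{\sW}{\mathsf W}\newcommand{\sX}{\mathsf X}
\newcommand{\sU}{\mathsf U}\newcommand{\sC}{\mathsf C}

\begin{document}

\title{Conformally Flat Metrics with Cusps on Spin Four-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The orbifold compactness theorem of Anderson \cite{An1} and Tian--Viaclovsky \cite{TV} concerns Bach-flat metrics on closed 4-manifolds, i.e. the critical points of the Weyl functional
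\begin{equation}
\mathcal W(g)=\int_M|W_g|^2\,dV_g .
\end{equation}
It states that Bach-flat Yamabe metrics of unit volume whose scalar curvature, energy and Euler characteristic satisfy
\begin{equation}\label{bounds}
s_g\ge s_0>0,\qquad \mathcal W(g)\le\Lambda,\qquad \chi(M)\ge-\Lambda,
\end{equation}
subconverge to orbifolds with isolated singularities, and live on only finitely many manifolds.

The purpose of such a theory is to find and understand canonical metrics on 4-manifolds, and the first bound in \eqref{bounds} excludes most manifolds. Anderson asks in \cite[Remark 3.10]{An1} what happens when the scalar curvature is non-positive, where he expects collapse and cusps. In \cite{An2}, minimizers of curvature functionals are accordingly sought on an open part of $M$, with the rest of $M$ collapsing. The basic existence question has remained open. No obstruction to Bach-flat metrics is known, cf. \cite{MM}, but the general existence theorems all change the manifold. Taubes \cite{Ta} finds anti-self-dual metrics on $M\#k\overline{\mathbb{CP}}{}^2$ for large $k$. For $M$ spin, Kapovich \cite{Ka} finds a conformally flat metric on $M\#N$, for some manifold $N$ depending on $M$.

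In this paper we show that once cusps are allowed, the Weyl functional has an absolute minimizer on every spin 4-manifold of signature zero, without any connected sum. Throughout, conformally flat means locally conformally flat, i.e. $W=0$.

\medskip\noindent
{\bf Definition.} A \emph{link} in a 4-manifold is a finite union of disjoint smoothly embedded 2-tori with trivial normal bundles. A \emph{cusp} is a manifold $[0,\infty)\times T^3$, where $T^3$ is the quotient of $\R^3$ by a lattice, with the metric
\begin{equation}\label{cusp}
dt^2+e^{-2t}(dx^2+dy^2)+d\vartheta^2 .
\end{equation}
A cusp is locally isometric to $\HH^3\times\R$. It is conformally flat and has finite volume.

\begin{theorem}\label{main}
Let $M$ be a closed connected smooth spin 4-manifold. The following are equivalent.

(i). The signature $\tau(M)$ is zero.

(ii). There is a link $L\subset M$ and a complete conformally flat metric $g$ of finite volume on $M\setminus L$, for which a punctured tubular neighborhood of each component of $L$ is a cusp.
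\end{theorem}

There is no hypothesis on the fundamental group, the Euler characteristic or the smooth structure. The theorem applies to every homotopy 4-sphere, to every smooth structure on $\#k(S^2\times S^2)$, to every parallelizable closed 4-manifold, and to manifolds with any given finitely presented fundamental group. The link cannot be omitted, since by Kuiper's theorem \cite{Ku} the standard sphere is the only closed simply connected conformally flat 4-manifold.

Theorem \ref{main} is a four-dimensional version of the fact that every closed orientable 3-manifold contains a hyperbolic link \cite{My}. Links of tori with hyperbolic complement are known in $S^4$, in $S^2\times S^2$ and in some other examples, cf. \cite{IRT}, \cite{Sa}, \cite{Ma}. However, they require $\chi(M)>0$, and only finitely many complements occur for each value of $\chi$.

The next result shows that all of these metrics occur as limits of closed Bach-flat manifolds, when only the sign condition in \eqref{bounds} is given up.

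\begin{theorem}\label{closed}
Let $M$ be spin with $\tau(M)=0$. The pair $(L,g)$ may be chosen so that there are closed conformally flat manifolds $(M_i,g_i)$ with the following properties.

(i). $M_i$ is obtained from $M$ by removing a tubular neighborhood of $L$ and regluing it. In particular $\chi(M_i)=\chi(M)$.

(ii). The curvature and volume of $g_i$ are uniformly bounded, and $(M_i,g_i)$ converges to $(M\setminus L,g)$ in the pointed $C^\infty$ topology.

(iii). The Yamabe constants of $[g_i]$ are negative and uniformly bounded.
\end{theorem}

Thus every spin 4-manifold of signature zero is made conformally flat by one simultaneous surgery on disjoint tori. On $M$ itself, the metric $g$ is a minimizer in the following sense.

\begin{corollary}\label{min}
Let $(M,L,g)$ be as in Theorem \ref{main}(ii). There are smooth metrics $h_i$ on $M$ of uniformly bounded curvature, and compact sets $K_i$ exhausting $M\setminus L$, such that
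\begin{equation}
h_i=g\ \text{ on }K_i,\qquad \vol_{h_i}(M\setminus K_i)\to0 .
\end{equation}
Hence $\mathcal W(h_i)\to0$, and $g$ is the limit of a minimizing sequence for $\mathcal W$ on $M$.
\end{corollary}

We point out what is not proved. We do not obtain a smooth Bach-flat metric on the closed manifold $M$, and non-spin manifolds are not treated. Also, Theorem \ref{closed} shows what a compactness theory in the negative case must allow for, but it does not supply such a theory. The metrics $g_i$ need not be Yamabe metrics.

\medskip

The proof has a topological part and a geometric part. In \S2, we cut $M$ into pieces immersed in $S^4$. Adjacent pieces meet along the boundary of a thin tube about a surface, and both lie on the outer side of the tube, so that the resulting map $M\to S^4$ is folded there. In \S3, each fold is replaced by a conformally flat neck with cusps, without changing the topology. Theorem \ref{closed} and Corollary \ref{min} are proved in \S4.

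The closest earlier work is \cite{Ka}. From it we take the idea of pulling back the conformal structure of $S^4$ and covering the singular set, placed in the cubical lattice, by round balls. In \cite{Ka} one then reflects in these balls and passes to a large cover, which produces the summand $N$. The main point here is to pair the faces of the balls so that all the new topology is cancelled by filling the cusps. The pairing is modelled on the polyhedral description of augmented links by Agol and D.~Thurston \cite{AT}. Chains of balls along curves and along cubical knots are also used in \cite{GLT} and \cite{BHV2}, and maps with prescribed folds go back to Eliashberg \cite{El}.

\section{Folded Coverings of the Sphere.}

In this section we prove that $M$ is built from pieces immersed in $S^4$, and then put the folds in a standard position.

\medskip
{\bf \S2.1.} We begin with the definition and a basic example.

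\medskip\noindent
{\bf Definition.} A \emph{folded covering} consists of a closed smooth 4-manifold $X$, possibly disconnected, a smooth map $f:X\to S^4$, and finitely many pairs $(F_i,F_i')$ of spheres or tori in $X$, called \emph{seams}, subject to two conditions.

(i). The seams are embedded with trivial normal bundles and have disjoint closed tubular neighborhoods $N_i$, $N_i'$. Diffeomorphisms $\phi_i:(N_i,F_i)\to(N_i',F_i')$ are given, with $f\circ\phi_i=f$.

(ii). The map $f$ is a local diffeomorphism off the seams. On $N_i$ it is either a local diffeomorphism, or a double covering of a tubular neighborhood of an embedded torus, branched along that torus.

The \emph{total space} is obtained from $X$ by deleting the interiors of all $N_i$, $N_i'$ and gluing their boundaries by the $\phi_i$. The \emph{free part} is $X\setminus\bigcup(N_i\cup N_i')$. It is an open subset of both $X$ and the total space.

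\medskip

The total space is unchanged if the tubular neighborhoods are shrunk, or if $f$ is composed with a diffeomorphism of $S^4$.

Folded coverings have connected sums. Let $U$ and $U'$ be small balls in the free parts of $(X,f)$ and $(X',f')$. Compose $f'$ with a diffeomorphism so that
\begin{equation}\label{sum}
f'(U')=S^4\setminus\intr f(U).
\end{equation}
Now delete the interiors of $U$ and $U'$, and identify boundary points with the same image. The two maps fit together to a local diffeomorphism near the common boundary.

Write $S^4=(S^1\times B^3)\cup(D^2\times S^2)$, and let $S=\{0\}\times S^2$. Let $k\subset B^3$ be an unknot, and let $\widetilde B\cong S^2\times[0,1]$ be the double cover of $B^3$ branched along $k$. The lift $\tilde k$ of $k$ is again an unknot. Then
\[
Q=(S^1\times\widetilde B)\cup(D^2\times S^2)\cup(D^2\times S^2)\cong S^2\times S^2
\]
is the double cover of $S^4$ branched along $S^1\times k$. The two lifts of $S$ are fibers $\{pt\}\times S^2$.

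\begin{lemma}\label{gadget}
There is a folded covering having $Q\to S^4$ as one of its components, such that the seams in $Q$ lie in a tubular neighborhood of a circle, and the total space is diffeomorphic to $Q$ by a map which is the identity outside this neighborhood.
\end{lemma}

\noindent{\bf Proof:}
Suppose a sphere in $X$ is mapped diffeomorphically onto $S$, together with a neighborhood. One may add a component $S^4$, with the identity map, and pair the sphere with $S$. Since the exterior of $S$ is $S^1\times B^3$, this performs surgery on the sphere. We call this operation capping.

Let $J\subset\widetilde B$ be a meridian of $\tilde k$. It double covers a meridian of $k$. Perturb $J$ so that it maps injectively onto the boundary $J_0$ of a M\"obius band with one half twist. Thus $J_0\subset B^3$ is an unknot.

Pair $S^1\times\tilde k\subset Q$ with the same torus in a second copy of $Q$, and cap both lifts of $S$ in that copy. Pair $S^1\times J\subset Q$ with $S^1\times J_0$ in a copy of $S^4$, and cap $S$ in that copy. The capping turns each of these two copies into $S^1\times S^3$, with the torus equal to $S^1$ times an unknot. The exterior of an unknot is a solid torus, in which the Seifert longitude bounds a disc. Hence the total space is obtained from $Q$ by multiplying by $S^1$ a Dehn surgery on $\tilde k\cup J\subset\widetilde B$, with coefficient $0$ on $\tilde k$ and an integer coefficient on $J$.

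The link $\tilde k\cup J$ is a Hopf link in a ball $B'\subset\widetilde B$. A surgery of this kind on the Hopf link gives back $S^3$, cf. \cite[\S5.3]{GS}. So $B'$ is replaced by a ball, and the result follows with the neighborhood $S^1\times B'$. \qed

\medskip

If we also cap one lift of $S$ in the first copy of $Q$, the total space becomes $S^4$. Denote this folded covering by $\mathcal G$. Taking a connected sum with $\mathcal G$ adds a new sheet over $S^4$ without changing the total space.

\medskip
{\bf \S2.2.} We now use the new sheets to perform surgery on arbitrary spheres. Recall that a \emph{finger move} on a self-transverse immersed surface pushes a small disc along an embedded arc and through the sheet at the end of the arc, creating two double points, cf. \cite[Ch.~1]{FQ}.

\begin{lemma}\label{finger}
Let $A_1,\dots,A_l$ be disjoint embedded spheres in the free part of a folded covering with total space $M$. Suppose $j=f|_{A_1}$ is self-transverse, and $j'$ is obtained from $j$ by a finger move. Then $(M,A_1,\dots,A_l)$ is diffeomorphic to the total space of another folded covering, with the spheres in the free part and with $f|_{A_1}=j'$.
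\end{lemma}

\noindent{\bf Proof:}
Let $\gamma\subset S^4$ be the arc of the finger move. An initial segment of $\gamma$ lifts to an arc in the free part starting on $A_1$. Choose a small ball $U$ about an interior point of this lift, disjoint from the spheres, such that $f(U)$ misses $j(A_1)$ and meets $\gamma$ in a diameter.

Let $U_1,U_2$ be the two preimages in $Q$ of a small ball in $S^4$, chosen to lie in the free part of $\mathcal G$. Form the connected sum with $\mathcal G$ at $U$ and $U_1$. This does not change $(M,A_1,\dots,A_l)$. By \eqref{sum}, $U_2$ is now mapped diffeomorphically onto $S^4\setminus\intr f(U)$, while $Q\setminus(U_1\cup U_2)$ is mapped into the interior of $f(U)$.

The free part of $Q$ is connected, because the seams have codimension 2. Choose in it an arc, with interior outside $U_1\cup U_2$, from the point of $\partial U_1$ over the entry point of $\gamma$ to the point of $\partial U_2$ over its exit point. By general position, the image of this arc is embedded. Arcs in a 4-ball with the same endpoints are isotopic. So after an isotopy of $S^4$ supported in $f(U)$, we may assume that this image is $\gamma\cap f(U)$.

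Now all of $\gamma$ lifts to the free part, its last portion lying in $U_2$. The lift meets the spheres only at its initial point, and a neighborhood of it maps diffeomorphically onto a neighborhood of $\gamma$. Therefore the finger move lifts to an isotopy of $A_1$ in the free part, disjoint from the other spheres. \qed

\begin{proposition}\label{folded}
Every closed connected spin 4-manifold $M$ with $\tau(M)=0$ is the total space of a folded covering.
\end{proposition}

\noindent{\bf Proof:}
The manifold $M$ bounds a compact spin 5-manifold \cite[Ch.~VIII]{Ki}. Take a handle decomposition with one 0-handle and no 5-handles. Surgeries on circles in the interior, with the framings given by the spin structure, replace the 1-handles by 3-handles and the 4-handles by 2-handles. After reordering, the level above the 2-handles is a spin manifold obtained by surgery on circles in $S^4$. So it is $Z=\#n(S^2\times S^2)$, and we may assume $n\ge1$. Thus $M$ is obtained from $Z$ by surgery on disjoint spheres $A_1,\dots,A_l$ with trivial normal bundles.

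By Lemma \ref{gadget} and connected sums, $Z$ is the total space of a folded covering whose free part contains the complement of a tubular neighborhood of $n$ circles. By general position, we may assume that the spheres lie in the free part. By induction, it suffices to carry out the surgery on $A_1$, leaving the other spheres in the free part.

Perturb $A_1$ so that $j=f|_{A_1}$ is self-transverse. The normal bundle of $j$ is trivial, so by Smale's theorem \cite{Sm}, $j$ is regularly homotopic to the standard embedding $j_0$ of $S$. Up to ambient isotopy, a generic regular homotopy can be arranged to consist of finger moves followed by inverses of finger moves, cf. \cite[\S1.6]{FQ}, \cite[\S4.1]{Qu}. Hence one immersion $j'$ is obtained from both $j$ and $j_0$ by finger moves and diffeomorphisms of $S^4$.

Apply Lemma \ref{finger} repeatedly to the given folded covering, and also to the identity map of $S^4$ with the sphere $S$. This gives two folded coverings, each with a sphere in its free part on which $f=j'$. The identification of these spheres extends uniquely to a diffeomorphism of small neighborhoods commuting with $f$, so we may make them a new pair of seams. In the total space, a neighborhood of $A_1$ is then replaced by the exterior $S^1\times B^3$ of an unknotted sphere in $S^4$. Every diffeomorphism of $S^1\times S^2$ extends over $S^1\times B^3$, so this is the required surgery. \qed

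\medskip
{\bf \S2.3.} Next we move the images of the seams into the cubical lattice of $\R^4=S^4\setminus\{\infty\}$. For embedded knots, the following result is due to Boege--Hinojosa--Verjovsky \cite{BHV1}. Compare also \cite{HVV} for the first part of the proof.

\begin{lemma}\label{cubical}
Let $j:\Sigma\to S^4$ be a self-transverse immersion of a closed surface. There is a piecewise smooth homeomorphism $\Phi$ of $S^4$ such that $\Phi(j(\Sigma))$ is a union of unit squares of the lattice $\Z^4$.
\end{lemma}

\noindent{\bf Proof:}
Call a set rectilinear if it is a finite union of segments and rectangles parallel to the axes. Suppose a rectilinear disc meets a rectilinear classical link in $\R^3$ exactly in an arc of the boundary of the disc. Replacing this arc by the complementary arc will be called a push.

We claim that isotopic rectilinear links are related by pushes. Round their corners within coordinate planes, and join the results by a smooth isotopy. Sample the moving link at finely spaced parameter values, and join consecutive sample points by three segments, parallel to the three axes in a fixed order. On each short arc of the link, some coordinate is strictly monotone. Between two successive steps in that direction, the staircase consists of at most two perpendicular segments. So the staircase is embedded at all times, and remains so if the sample points are slightly perturbed. We may therefore move the sample points one coordinate at a time. Such a motion translates two consecutive segments, and is a composition of pushes. The initial and final staircases differ from the given links by pushes at the corners. This proves the claim.

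Regard the fourth coordinate as time. By \cite[\S2.2]{HKM}, up to ambient isotopy and corners, the surface has the following form. It begins with a trivial system of discs bounded by an unlink. The link then undergoes crossing changes, each across a disc pierced once by the link, and band moves. The result is an unlink, which bounds a second trivial system of discs. The isotopy class does not depend on the choice of the two trivial systems, cf. also \cite{KSS}.

The crossing discs and bands lie in disjoint balls in which they are standard. So after an isotopy of $\R^3$, they and the links are rectilinear. By the claim, each of the two unlinks is carried by pushes to the boundary of a union of disjoint squares. Perform these pushes at distinct times, placing each disc at the corresponding time level, and close up with the squares. This gives rectilinear trivial disc systems, so the whole surface is now rectilinear. Finally, an increasing piecewise linear change of each coordinate makes all of its vertices integral. \qed

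\section{Conformally Flat Necks.}

This section contains the geometric construction. A flat conformal structure means an atlas with values in $S^4$ and M\"obius transition maps.

\medskip
{\bf \S3.1.} We first need a pattern of circles in the unit square, whose interior circles keep well away from the sides.

The diagonals and midlines cut the square into eight triangles. In one of them, place a vertex $\sB$ on the side of the square, a vertex $\sY$ on the diagonal, and a vertex $\sZ$ in the interior. Join these three vertices to each other, and join $\sZ$ to its mirror images in the diagonal and in the midline. Extend by the symmetries of the lattice $\Z^2$ to a graph $\Gamma$ in the plane. The faces of $\Gamma$ are of five types:
\begin{itemize}
\item an octagon $\sV$ about each corner of the square, with vertices alternately $\sB$ and $\sY$;
\item a hexagon $\sW$ about the midpoint of each side, with two vertices $\sB$ and four vertices $\sZ$;
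\item triangles $\sX=\sB\sY\sZ$ and $\sU=\sY\sZ\sZ$;
\item an octagon $\sC$ about the center, with eight vertices $\sZ$.
\end{itemize}
The \emph{carrier} of a disc is the smallest cell (vertex, edge or square) of the lattice containing its center.

\begin{lemma}\label{pattern}
The graph $\Gamma$ can be realized, with all its symmetries, so that there is a black disc centered at each vertex and a white disc inscribed in each face, with the following properties.

(i). Each edge of $\Gamma$ contains a point at which the two black discs at its ends are tangent, and the two white discs on its sides are tangent. Discs of the same color do not meet otherwise.

(ii). A black and a white disc meet only if the vertex lies on the face, and then they meet orthogonally. The open discs cover the plane, except for the points of tangency.

(iii). All radii are less than $\frac12$. If a disc of radius $r$ is carried by an edge or a square, and $d$ is the distance from its center to the boundary of its carrier, then
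\begin{equation}\label{margin}
\sqrt2\,r<d .
\end{equation}
\end{lemma}

\noindent{\bf Proof:}
Work on the torus $\R^2/(2\Z)^2$. By \cite[Thm.~3]{BS}, a flat orthogonal circle pattern with these incidences exists, and is unique up to similarity, provided that any non-empty set of $n$ circles takes part in at least $2n$ incidences, with equality exactly for the set of all circles.

To check this, assign to each incidence an angle at the vertex according to the table below, and the complementary angle at the face. All angles in this proof are in degrees.
\[
\begin{array}{c|ccccc}
 &\sV&\sW&\sX&\sU&\sC\\ \hline
\sB&65&60&27.5&&\\
\sY&70&&35&40&\\
\sZ&&60&27.5&25&67.5
\end{array}
\]
Note that $\sB$ and $\sY$ each lie on two faces $\sX$. Every vertex and every face receives a total of $180$, and every incidence distributes $90$ in two positive parts. Since the incidence graph is connected, the condition follows. By uniqueness, the pattern has all the symmetries, and we scale the square to have side 1.

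The plane is tiled by kites, one for each incidence, whose corners are the two centers and two points of tangency. Each disc is the union of its sectors in the kites about its center, and the two sectors in a kite cover it. This gives (i) and (ii).

For (iii), denote the radii by the corresponding lower case letters. Let $\xi,\eta,\zeta$ be the half-angles of $\sX$ at $\sB,\sY,\sZ$, and let $\mu,\nu$ be the half-angles of $\sU$ at $\sZ,\sY$. Set $\tan\alpha=b/v$ and $\tan\beta=b/w$. The angle sums give
\begin{gather*}
y/v=\tan(45-\alpha),\qquad z/w=\tan(45-\tfrac\beta2),\qquad z/c=\tan22.5,\\
\xi=\tfrac{\alpha+\beta}2,\qquad\zeta=67.5-\tfrac\beta2-\mu,\qquad\eta=22.5-\tfrac\alpha2+\mu,\qquad\nu=90-2\mu .
\end{gather*}
In particular $\alpha<45$. Since $x=b\tan\xi=y\tan\eta=z\tan\zeta$ and $u=z\tan\mu=y\tan\nu$, one has
\begin{equation}\label{ratios}
\frac{\tan\beta}{\tan(45-\frac\beta2)}=\frac{\tan\zeta}{\tan\xi},\qquad
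\frac{\tan\alpha}{\tan(45-\alpha)}=\frac{\tan\eta}{\tan\xi},\qquad
\frac{\tan\eta}{\tan\zeta}=\frac{\tan\nu}{\tan\mu}.
\end{equation}
If $\beta\ge45$, then $\zeta<45$ and $\xi>22.5$, contradicting the first equation. So $\beta<45$. If $\alpha\le15$, then $\eta>15$ and $\xi<30$, contradicting the second. If $\beta\le20$, then $\xi<32.5$, and the first equation gives $\zeta<20$. Then $\mu,\eta>37.5$ and $\nu<15$, contradicting the third. Thus
\[
15<\alpha<45,\qquad20<\beta<45 .
\]

We now check \eqref{margin} for each type. For $\sB$, $d=b/\sin\alpha>\sqrt2\,b$. For $\sY$, $\sqrt2\,d=y/\sin(45-\alpha)>2y$. For $\sW$ and $\sC$, $d=\frac12=w+c$, and $1<c/w<1+\sqrt2$ gives both inequalities. The center of $\sZ$ lies on the common tangent of $\sW$ and $\sC$, so $d=w>z/\tan35>\sqrt2\,z$. Seen from the center of $\sZ$, the center of $\sU$ lies at the angle $135+\mu<180$ from the direction of the midline. So for $\sU$ one has $d>w$, while $u<z$. For $\sX$, with $\kappa=\tan\frac\alpha2$ and $\kappa'=\tan\frac\beta2$,
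\[
d=\frac{x}{\sin\xi}\cos\frac{\beta-\alpha}2=x\,\frac{1+\kappa\kappa'}{\kappa+\kappa'}>\sqrt2\,x,
\]
because $(\sqrt2-\kappa)(\sqrt2-\kappa')>1$. Finally $v<\frac12$, since the center of $\sB$ lies outside $\sV$. \qed

\medskip
{\bf \S3.2.} We now construct the neck. All sets and maps below are, or may be chosen to be, semialgebraic in flat charts. Compact semialgebraic sets have canonical PL structures \cite{ShY}, and the topological statements are meant in the PL category.

Let $N$ be a compact 4-manifold with a PL immersion into $\R^4$. Suppose $N$ is a regular neighborhood of a closed orientable surface $\Sigma$, which is a union of lifts of unit lattice squares. Let $N_0\subset\intr N$ be a smaller regular neighborhood, and let
\[
D\cong\partial N\times[-1,1]
\]
be the double of $N\setminus\intr N_0$ along $\partial N_0$. The immersion gives a flat conformal structure near $\partial D$, and a fold in the middle of $D$.

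\begin{proposition}\label{neck}
There are finitely many disjoint copies of $T^2\times D^2$ in $\intr D$, such that the complement $G$ of their interiors has a flat conformal structure with the following properties. It agrees with the given structure near $\partial D$, and it extends across each new boundary component by attaching a cusp.
\end{proposition}

\noindent{\bf Proof:} We proceed in four steps.

\medskip
{\bf Step 1. The balls.}

Dilate by a large integer and subdivide into unit squares, so that every ball of radius 10 centered on $\Sigma$ lies in $N$ and embeds in $\R^4$. Draw the pattern of Lemma \ref{pattern} on each square of $\Sigma$. Replace each disc by the 4-dimensional ball with the same center, radius and color.

We claim that
\begin{equation}\label{chain}
\text{if two balls meet, then the carrier of one is a face of the carrier of the other.}
\end{equation}
If the carriers are disjoint, the centers are at distance at least 1, and the balls are disjoint. Suppose the carriers meet, but neither contains the other. Each is a product of points and unit intervals. So there is a coordinate in which the first is an interval, and the second is an endpoint of it or an adjacent interval. The centers differ by at least $d$ in this coordinate. There is also such a coordinate with the roles reversed. If the two coordinates coincide, the difference is at least $d+d'$. In both cases, \eqref{margin} shows that the distance between the centers is at least
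\[
\sqrt{d^2+d'^2}\ \ge\ (d+d')/\sqrt2\ >\ r+r' .
\]
This proves \eqref{chain}. Hence balls with a common point are centered in a common square, and meet just as their discs do. In particular, the bending of $\Sigma$ creates no new intersections.

For a square $\sigma$, let $(x,x^\perp)\in\R^2\times\R^2$ be coordinates tangent and normal to $\sigma$. Each point of tangency $q$ lies in the interior of a square, and on a ball carried by that square. For a fixed small $\varepsilon$, let
\[
H_q=\{|x-q|^2+|x^\perp|^2\le\varepsilon|x^\perp|\}.
\]
Inversion in the unit sphere about $q$ takes $H_q\setminus\{q\}$ to $\{|x^\perp|\ge1/\varepsilon\}$. It takes the exterior of the four balls through $q$ to the product of a rectangle with $\R^2$.

Let $P$ be the union of all the balls and all the $H_q$. We claim that $P$ is a regular neighborhood of $\Sigma$. The part $P_\sigma$ coming from a closed square $\sigma$ has the form $\{|x^\perp|\le\psi(x)\}$ over the union of its discs, with $\psi$ continuous and positive on $\sigma$. Indeed, at a small distance $\rho$ from $q$, the fiber of $H_q$ is empty or an annulus of inner radius at most $\rho$, while the balls cover a disc of radius comparable to $\sqrt\rho$. By \eqref{chain}, $P$ agrees near each of its points with some $P_\sigma$. So $P$ is a manifold and a neighborhood of $\Sigma$.

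Moreover $P$ collapses to $\Sigma$. First collapse along the rays normal to each square, onto the union of $\Sigma$ with the balls carried by edges and vertices. Then collapse along the rays normal to each edge, onto the union of $\Sigma$ with the balls carried by vertices. Finally collapse these balls radially. By \eqref{chain}, the collapses belonging to different cells of the same dimension do not interfere. This proves the claim, and so we may take $N_0=P$.

\medskip
{\bf Step 2. The conformal structure.}

Let $E$ be $N$ with the open balls and the points of tangency removed. Each ball contributes a face to $E$. A point of $E$ lies on at most two faces, since among any three balls two have the same color. Faces which meet have different colors and are orthogonal.

To each black ball $\Pi$ we associate a Euclidean reflection $m=m_\Pi$. For an edge $e$ of $\Sigma$, let $m_e$ be the reflection in the hyperplane bisecting $e$. We use $m_e$ for the two balls $\sB$ on $e$, and for the two balls $\sZ$ nearest to $e$ in each adjacent square. In each square we choose one side $e$, and use $m_e$ for all four balls $\sY$. Then $\Pi^*=m\Pi$ is a different black ball with the same reflection. The reflection $m$ preserves every square containing the carrier of $\Pi$. By \eqref{chain}, it therefore maps the face of $\Pi$ onto the face of $\Pi^*$.

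Take two copies $E_+$, $E_-$ of $E$ and glue as follows.
\begin{itemize}
\item Each white face of $E_+$ is glued to the same face of $E_-$, by the identity.
\item Each black face $\Pi$ of $E_\pm$ is glued to the face $\Pi^*$ of the \emph{same} copy, by $m$.
\end{itemize}
Let $\iota_\Pi$ denote inversion in $\partial\Pi$. Near a white face $\Omega$, a chart is given by the identity on $E_+$ and $\iota_\Omega$ on $E_-$. Near a black face, a chart is given by the identity near $\Pi$ and $\iota_\Pi m$ near $\Pi^*$. At a point of $\partial\Pi\cap\partial\Omega$, four right-angled wedges come together. They are the wedges at $(\Pi,\Omega)$ in $E_+$ and $E_-$, and those at $(\Pi^*,m\Omega)$ in $E_+$ and $E_-$. Map them by
\begin{equation}\label{wedges}
1,\qquad\iota_\Omega,\qquad\iota_\Pi m,\qquad\iota_\Omega\iota_\Pi m
\end{equation}
respectively. Inversions in orthogonal spheres commute. So these maps agree on the glued faces, and their images are the four quadrants about $\partial\Pi\cap\partial\Omega$. We obtain a manifold with a flat conformal structure. It is oriented, if $E_-$ is given the reversed orientation.

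After inversion about $q$, each set $E_\pm\cap H_q$ is the product of a rectangle with $\{|x^\perp|\ge1/\varepsilon\}$. It is glued only to such sets from the same square. In the inverted coordinates, the transition maps are Euclidean isometries which fix $x^\perp$. The rectangles thus fit together, four at each corner, into closed oriented flat surfaces, i.e. flat tori. So each end is the flat manifold $T^2\times\{|x^\perp|\ge1/\varepsilon\}$. Dividing its metric by $|x^\perp|^2$ gives a cusp \eqref{cusp}.

Let $G$ be the compact manifold left when the cusps are cut off. It consists of two copies of $N\setminus\intr P$. It remains to show that filling its boundary tori suitably gives $D$, by a homeomorphism which is the identity near $\partial D$.

\medskip
{\bf Step 3. Reduction to dimension three.}

The hypersurface $\partial P$ is divided into truncated white faces, truncated black faces, and cusp faces on the $\partial H_q$. Let $K$ be the union of the black faces and the cusp faces. We show that $K$ is a circle bundle, and that the black gluings are bundle maps.

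On a cusp face, or on the face of a black ball carried by a square, the fibers are the orbits of the rotations of $x^\perp$. The base is a rectangle in the first case. In the second, it is a truncated ideal quadrilateral in the half-space with coordinates $(x,|x^\perp|)$.

Now let $\Pi$ be carried by an edge $e$, and write $\R^4=\R\times\R^3$, with $e$ in the first factor. The two squares at $e$ determine two points of the unit sphere in $\R^3$, at distance $\pi/2$ or $\pi$. By \eqref{margin}, the balls carried by these squares, and their sets $H_q$, lie over caps of radius less than $\pi/4$ about the two points. The caps are disjoint. So there is a homeomorphism of the sphere which is a rotation on each cap and makes the two points antipodal. Extend it radially to $\R^3$, and by the identity on $\R$. The resulting map preserves all balls centered on $e$ and commutes with $m_e$. It takes the face of $\Pi$ to the corresponding face for two coplanar squares. We pull back the circle fibration from there. It agrees with the fibration already given on the cusp faces.

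The base $K_0$ of $K$ consists of a disc for each black ball and a band for each point of tangency. It is a thickening of the graph $\Gamma$ drawn on $\Sigma$. Thus a regular neighborhood of $K$ in $D$ is a circle bundle over an oriented 3-dimensional handlebody $\mathcal H$, containing $K_0\times I$ in its interior, where $I=[-\frac12,\frac12]$.

Remove from $\mathcal H$ the interior of the 3-ball $(\text{disc of }\Pi)\times I$, for each black $\Pi$. Glue the boundary spheres of $\Pi$ and $\Pi^*$ by $m\times1$, and call the resulting sphere $S_\Pi$. The gluings reverse orientation, so the result $\mathcal H'$ is the connected sum of $\mathcal H$ with one copy of $S^1\times S^2$ for each pair. Doing the same in the circle bundle turns $D$ into a manifold $D'$. The edges of $\Gamma$ join up to form a classical link $\lambda\subset\mathcal H'$.

The white faces form a properly embedded two-sided hypersurface in $G$. Thickening it to its product with $I$ does not change $G$, and exhibits $G$ as $D$ with the interior of $K\times I$ removed and the black pairings made. In other words, $G$ is the complement in $D'$ of the preimage of an open tubular neighborhood of $\lambda$.

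\medskip
{\bf Step 4. Cancellation.}

For each pair of black balls we choose one component of $\lambda$.
\begin{itemize}
\item For a pair $\sZ,\sZ^*$, the edge $\sZ\sZ^*$ across the midline closes up to a curve $\lambda_\sZ$. It crosses $S_\sZ$ once and meets no other sphere.
\item For a pair $\sB,\sB^*$ on $e$, choose a square at $e$. Its edges $\sB\sZ$ and $\sB^*\sZ^*$ form a curve $\lambda_\sB$. It crosses $S_\sB$ and $S_\sZ$ once each and meets no other sphere.
\item For a pair $\sY,\sY^*$, take the pair $\sZ,\sZ^*$ lying between them, which has the same reflection. The edges $\sY\sZ$ and $\sY^*\sZ^*$ form a curve $\lambda_\sY$. It crosses $S_\sY$ and $S_\sZ$ once each and meets no other sphere.
\end{itemize}
We fill all other components of $\lambda$ as they are filled in $D'$.

In each case, a regular neighborhood $\mathcal N$ of $S_\Pi\cup\lambda_\Pi$ is a punctured $S^1\times S^2$. The circle bundle is orientable and is trivial over $S_\Pi$, so it is trivial over $\mathcal N$. An integral Dehn surgery on $\lambda_\Pi$ turns $\mathcal N$ into a 3-ball. Its product with $S^1$ is a filling of the corresponding boundary of $G$ by $T^2\times D^2$, and turns $\mathcal N\times S^1$ into $B^3\times S^1$. On the other hand, cutting along $S_\Pi$ and restoring the two 3-balls also turns $\mathcal N\times S^1$ into $B^3\times S^1$. Every homeomorphism of $S^2\times S^1$ extends over $B^3\times S^1$. So the two results are homeomorphic, by a map which is the identity outside $\mathcal N\times S^1$. Thus the surgery on $\lambda_\Pi$ undoes the pairing of $\Pi$ with $\Pi^*$.

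Each sphere $S_\sB$ or $S_\sY$ meets no chosen curve other than its own. So the neighborhoods $\mathcal N$ for these pairs are disjoint from each other and from the curves $\lambda_\sZ$, and we may undo all these pairings first. Only the spheres $S_\sZ$ and the curves $\lambda_\sZ$ then remain, and they cancel in the same way. The result is $D$, and nothing has been changed near $\partial D$. \qed

\begin{remark}\label{meridians}
Each boundary torus of $G$ contains two distinguished classes. One is the circle fiber $h$. The other, $\ell$, is the double of a segment joining the two white sides of a cusp rectangle, with $x^\perp$ fixed. Thus $\ell$ is a meridian of $\lambda$ in $D'$. We will need the fact that every $\ell$ is null-homologous in $D$.

This is clear for the components which were not chosen in Step 4. A section of the bundle over the disc of $\Pi$ gives a lift of $S_\Pi$. This lift shows that the classes $\ell$ at the points of $S_\Pi\cap\lambda$ have signed sum zero in $H_1(G)$. The spheres $S_\sB$ and $S_\sY$ then give the statement for $\lambda_\sB$ and $\lambda_\sY$, and after that the spheres $S_\sZ$ give it for $\lambda_\sZ$.
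\end{remark}

{\bf \S3.3.} We now assemble the pieces.

\medskip
\noindent{\bf Proof of Theorem \ref{main}.}
Suppose $\tau(M)=0$. By Proposition \ref{folded}, $M$ is the total space of a folded covering $(X,f)$. We may assume that $f$ is a self-transverse immersion on $\bigcup F_i$. For an unbranched pair, this is arranged by perturbing $F_i$ and $F_i'$ simultaneously. For a branched pair, compose $f$ on $N_i$ and $N_i'$ with a small diffeomorphism supported in the interior of $f(N_i)$.

Let $\Phi$ be given by Lemma \ref{cubical}. Off the branched seams, $\Phi\circ f$ is a local homeomorphism, and so defines a flat conformal structure. The underlying PL structure is the original one.

For an unbranched pair, let $N$ be a small regular neighborhood of $F_i$. The neighborhood $\phi_i(N)$ has the same immersion into $\R^4$. So the part of $M$ coming from these two neighborhoods is the manifold $D$ of \S3.2, and Proposition \ref{neck} extends the conformal structure over $G\subset D$. For a branched pair, apply Proposition \ref{neck} to a neighborhood of the embedded torus $\Phi(f(F_i))$. The corresponding part of $M$ is an unbranched double cover of $D$, and we lift the structure to it. The copies of $T^2\times D^2$ lift to copies of $T^2\times D^2$, and cusps lift to cusps.

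We obtain a compact conformally flat manifold, bounded by 3-tori, to which cusps can be attached. A filling of it by copies of $T^2\times D^2$ is PL homeomorphic to $M$. The filling can be performed smoothly, and PL homeomorphic smooth 4-manifolds are diffeomorphic. So the core tori form a link $L\subset M$. A partition of unity gives a metric $g$ in the conformal class on $M\setminus L$ which equals \eqref{cusp} on the ends. This proves (ii).

Conversely, assume (ii). The signature formula gives $12\pi^2|\tau(M)|\le\mathcal W(h)$ for every metric $h$ on $M$. So (i) follows from Corollary \ref{min}, whose proof in \S4.2 uses only (ii). \qed

\section{Applications to Degeneration and to the Weyl Functional.}

In this section we close the cusps in two ways. In \S4.1, the metric stays conformally flat and the topology changes. In \S4.2, the topology is kept, at an arbitrarily small cost in energy.

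\medskip
{\bf \S4.1.} The following is an explicit form of Thurston's Dehn filling \cite{Th}, twisted in the circle direction so as to produce manifolds instead of orbifolds.

\medskip
\noindent{\bf Proof of Theorem \ref{closed}.}
We first deform the pattern, so that tangent white circles come to meet at a small exterior angle $\theta$. Triangulate the torus $\R^2/(2\Z)^2$ by the triples of centers $(\Omega,\Omega',\Pi)$, where $\Omega,\Omega'$ are tangent white discs and the black circle $\Pi$ passes through their point of tangency. Given radii, assign the lengths
\[
|\Omega\Pi|^2=r_\Omega^2+r_\Pi^2,\qquad|\Omega\Omega'|^2=r_\Omega^2+r_{\Omega'}^2+2r_\Omega r_{\Omega'}\cos\theta .
\]
For $\theta=0$, the total angle at the $i^{\rm th}$ center is $2\sum_j\arctan(r_j/r_i)$, summed over the orthogonal neighbors. Its derivative in the variables $\log r_j$ is the Laplacian of a connected graph with positive weights. The sum of all the total angles is independent of $\theta$ and of the radii. By the implicit function theorem, for small $\theta$ there is a locally unique solution, up to scale, with all total angles $2\pi$. It has all the symmetries, and \eqref{margin} still holds.

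Define $E$ as before, using the deformed balls. Near a former point of tangency, the metric $|x^\perp|^{-2}g_{\R^4}$ is that of $\HH^3\times S^1$. For $\theta>0$, the two white planes meet at the angle $\theta$ along a geodesic, and the two black planes are orthogonal to this geodesic. So the ideal vertex has become a short edge, and nothing else has changed combinatorially. Replace the horoball defining $H_q$ by the tube about the geodesic with the same Euclidean height $\varepsilon$. The tube converges to the horoball as $\theta\to0$.

Orient the normal plane of each square, and set
\[
a_\sV=a_\sW=0,\qquad a_\sX=2,\qquad a_\sU=4,\qquad a_\sC=6 .
\]
Glue each white face $\Omega$ of $E_+$ to the same face of $E_-$ by the rotation $\rho_\Omega$ of $x^\perp$ through the angle $2\theta a_\Omega$. This makes sense, since $a_\Omega=0$ unless $\Omega$ is carried by a square. The black gluings are as before. The rotation $\rho_\Omega$ commutes with the maps in \eqref{wedges}, and $\rho_{m\Omega}=\rho_\Omega$. So Step 2 of \S3.2 still gives charts along the black--white intersections, with $\iota_\Omega\rho_\Omega^{-1}$ in place of $\iota_\Omega$.

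Cutting off the tubes gives a continuous family $G_\theta$ of compact manifolds with flat conformal structures, with $G_0=G$. So $G_\theta$ is diffeomorphic to $G$, and the structures converge smoothly as $\theta\to0$.

Now take $\theta=\pi/p$, for a large prime $p$. Let $\varphi$ be the angle about the axis of a tube, and let $\vartheta$ be the argument of $x^\perp$. The wedges from $E_+$ and $E_-$ together form a wedge of angle $2\pi/p$, whose sides are identified by
\begin{equation}\label{screw}
(\varphi,\vartheta)\mapsto\Big(\varphi+\frac{2\pi}p,\ \vartheta+\frac{2\pi a}p\Big),\qquad a=\pm(a_\Omega-a_{\Omega'}).
\end{equation}
The tangent pairs are $\sV\sX$, $\sW\sX$, $\sX\sU$, $\sU\sC$ and $\sW\sC$, so $|a|$ is 2 or 6. Hence \eqref{screw} generates a free isometric action of $\Z_p$ on the product of the tube with $S^1$. The glued wedges are the quotient by this action, which between the two black planes is a solid torus times an interval. The black gluings join these pieces cyclically, preserving $\varphi$ and $\vartheta$. Thus each boundary torus of $G_\theta$ is filled by a copy of $T^2\times D^2$ which is locally isometric to $\HH^3\times\R$.

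In the notation of Remark \ref{meridians}, the meridian of this filling is $p\ell\pm ah$. Since $a$ is even, that remark shows that it vanishes in $H_1(D;\Z_2)$. So for a branched seam, the double cover of $G_\theta$ extends to an unbranched cover of the filled manifold. Inserting these necks in place of those of \S3.3 gives a closed conformally flat manifold $M_p$ satisfying (i).

Choose conformal metrics $g_p$ which converge to $g$ on the compact part, and which equal the metric of $\HH^3\times\R$ on the fillings. The curvature is then uniformly bounded. The volume of a tube in $\HH^3$ is less than half the area of its boundary, so the volumes are bounded as well. The fillings converge to the cusps, and this proves (ii).

By H\"older's inequality, the Yamabe constant of $[g_p]$ is at least $-\|s_{g_p}\|_{L^2}$, which is uniformly bounded. If it were non-negative, the developing map of $M_p$ would be injective on the universal cover, by the Liouville theorem of Schoen--Yau \cite{SY}, cf. also \cite{LUY}. However $n\ge1$ in the proof of Proposition \ref{folded}, so the free part contains a path joining two distinct points with the same image under $f$. Along this path, the developing map is $\Phi\circ f$. This contradiction proves (iii). \qed

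\medskip
{\bf \S4.2.} The second way of closing the cusps is a simple case of collapse with bounded curvature in the sense of Cheeger--Gromov \cite{CG}.

\medskip
\noindent{\bf Proof of Corollary \ref{min}.}
Write a cusp as $dt^2+\gamma_t$, where $\gamma_t$ is a flat metric on $T^3$ of volume $O(e^{-2t})$. Fix a large $T$. On $[T,T+1]$, slow the parameter of $\gamma_t$ to a stop, so that the metric becomes a product $dt^2+\gamma$. The meridian of the corresponding component of $L$ is a primitive lattice vector. Splitting $\R^3$ orthogonally along it, write $\gamma=a_0^2\,d\varphi^2+\gamma'$, where $\varphi$ increases by $2\pi$ along the meridian.

Continue the metric in the form
\[
dt^2+a(t)^2d\varphi^2+b(t)^2\gamma' .
\]
Here $a$ goes from $a_0$ to 1, while $b$ decreases from 1 fast enough that $ab^2\le Ca_0e^{-(t-T)}$. Both functions are constant near the ends of this interval. This can be done with the first two derivatives of $\log a$ and $\log b$ bounded independently of $T$. Finally, keep $b$ constant and close $dt^2+a^2d\varphi^2$ by a fixed rotationally symmetric disc.

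A filling by $T^2\times D^2$ is determined by its meridian. So doing this in every cusp gives a smooth metric on $M$. Its curvature is bounded independently of $T$, and it differs from $g$ only on a set of volume $O(e^{-2T})$. Since $W$ vanishes outside this set, the result follows on letting $T\to\infty$. \qed

\begin{remark}
Suppose $M$ is simply connected and is not the standard $S^4$. By Kuiper's theorem, the infimum in Corollary \ref{min} is then not attained by a smooth metric on $M$, so every minimizing sequence must degenerate. On $S^2\times S^2$, for example, the product metric is a stable critical point of $\mathcal W$, cf. \cite{Ko}, but the minimum is realized by a metric with cusps.
\end{remark}

\begin{remark}
The spin hypothesis is used only in Proposition \ref{folded}. It cannot be removed there, since the spin structure of $S^4$ pulls back to the total space of any folded covering. We do not know whether Theorem \ref{main} holds for all oriented 4-manifolds. Nor do we know whether the number of components of $L$ can be bounded in terms of the Betti numbers of $M$, or whether a single torus suffices.
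\end{remark}

\end{document}
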